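# Short Proofs of Functional Representation for One-Variable Lattice-Valued Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintula, Metcalfe and Tokuda axiomatized the one-variable fragments of a family of lattice-valued logics through a functional representation theorem, proved by taking the direct limit of an infinite sequence of superamalgams. We prove both results without this sequence. The representation theorem, as stated, needs only two copies of the given algebra and none of its hypotheses. Keeping the truth values in a given variety, as the completeness theorem requires, takes exactly one superamalgam. For the substructural logics treated by these authors, it takes none. To keep the values in a class that is not a variety, we give a short form of the known chain argument and show that its limit step is unavoidable.

**Keywords:** Monadic Algebras, Functional Representation, One-Variable Fragment, Superamalgamation, Substructural Logics.

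## 1 Introduction

A first-order formula with unary predicates and a single variable can be read as a modal formula, with $\Box$ for $\forall$ and $\Diamond$ for $\exists$. To show that a set of modal equations is complete for such formulas, it suffices to represent each of its models as an algebra of functions in which $\Box$ and $\Diamond$ take infima and suprema.

Halmos [8] obtained such a representation for monadic Boolean algebras, and Bezhanishvili and Harding [1] for monadic Heyting algebras. Cintula, Metcalfe and Tokuda [2] then proved the following general results, whose terminology is recalled below.

- **Representation** [2, Theorem 4.1]. If a class $\mathcal K$ of $\mathcal L$-lattices has the superamalgamation property, admits regular completions, and is closed under subalgebras and direct limits, then all members of $m\mathcal K$ are functional.
- **Completeness** [2, Corollary 4.2]. If a variety $\mathcal V$ has the superamalgamation property and admits regular completions, then $m\mathcal V$ axiomatizes the one-variable logic of the complete members of $\mathcal V$.

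Their proof follows [1]. It chooses superamalgams recursively, forms the direct limit, checks that the resulting embeddings are compatible, and traces each inequality back to a finite stage. The same construction is used in the journal version [3], which makes completions optional, and by Lin and McDonald [10] for ortholattices.

In this paper, we prove both statements with no recursion and no direct limit. After the preliminaries in Sections 2 and 3, we show in Section 4 that *every* m-$\mathcal L$-lattice is functional over a two-element domain (Theorem 4.1). We then obtain completeness from an algebra given by generators and relations, which is tested against a single superamalgam (Theorem 4.3 and Corollary 4.4). In Section 5, we construct representations directly for the substructural varieties of [2] and for Heyting algebras. This also removes the need for amalgamation and completion theorems for those varieties.

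One qualification is needed. The definition of "functional" in [2] does not require the algebra of truth values to belong to $\mathcal K$. The proof there does provide this, and the theorem is read that way in [3]. Theorem 4.3 gives this stronger conclusion for varieties, and Proposition 4.5 gives it under exactly the original hypotheses. For that proposition we claim only a shorter form of the argument of [1, 2], not a new one. Section 6 shows that some limit must be taken in that generality.

## 2 One-Variable Lattice-Valued Logics

Fix an algebraic signature $\mathcal L$ containing binary symbols $\land$ and $\lor$. An *$\mathcal L$-lattice* is an $\mathcal L$-algebra that is a lattice under these two operations. An embedding is *regular* if it preserves every meet and join that exists. We write $\overline{\mathcal K}$ for the complete members of a class $\mathcal K$. The class *admits regular completions* if each of its members embeds regularly into a member of $\overline{\mathcal K}$. Without loss of generality, classes are closed under isomorphism.

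*One-variable formulas* are formed from atoms $P_i(x)$, $i\in\mathbb N$, by the connectives of $\mathcal L$ and the quantifiers $(\forall x)$ and $(\exists x)$. A *structure* over a complete $\mathcal L$-lattice $\mathbf C$ consists of a non-empty set $W$ and a function $\|P_i(x)\|\in C^W$ for each $i$. Every formula $\varphi$ then has a value $\|\varphi\|\in C^W$. Connectives act pointwise, and the quantifiers act by

$$(\Box f)(u)=\bigwedge_{w\in W}f(w),\qquad (\Diamond f)(u)=\bigvee_{w\in W}f(w).\tag{1}$$

The structure *satisfies* $\varphi\approx\psi$ if $\|\varphi\|=\|\psi\|$. For a set $T$ of such equations, $T\vDash^\forall_{\overline{\mathcal K}}\varphi\approx\psi$ means that every structure over a member of $\overline{\mathcal K}$ that satisfies $T$ also satisfies $\varphi\approx\psi$.

The translation $(-)^*$ turns $P_i(x)$ into a propositional variable $p_i$ and the quantifiers into $\Box$ and $\Diamond$.

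## 3 An Algebraic Semantics

Following [2], an *m-$\mathcal L$-lattice* $\langle\mathbf A,\Box,\Diamond\rangle$ is an $\mathcal L$-lattice $\mathbf A$ with two unary operations satisfying

$$\Box x\le x\le\Diamond x,\qquad \Box\Diamond x\approx\Diamond x,\qquad \Diamond\Box x\approx\Box x,$$

$$\Box(x\land y)\approx\Box x\land\Box y,\qquad \Diamond(x\lor y)\approx\Diamond x\lor\Diamond y,$$

$$\Box\,{\star}(\Box x_1,\dots,\Box x_r)\approx{\star}(\Box x_1,\dots,\Box x_r)\quad\text{for each $r$-ary }{\star}\in\mathcal L,\ r\ge 0.$$

Those with $\mathbf A\in\mathcal K$ form the class $m\mathcal K$, and $\vDash_{m\mathcal K}$ denotes equational consequence in this class. We include proofs of the elementary facts from [2] that we use.

**Lemma 3.1.** *In an m-$\mathcal L$-lattice, $\Box A=\{\Box a\mid a\in A\}$ forms a subalgebra $\Box\mathbf A$ of $\mathbf A$ containing every $\Diamond a$. For $a\in A$ and $b\in\Box A$, we have $\Box b=\Diamond b=b$ and*

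$$b\le a\iff b\le\Box a,\qquad a\le b\iff\Diamond a\le b.$$

*Proof.* The last axiom makes $\Box A$ a subuniverse, and $\Diamond a=\Box\Diamond a$. For $b\in\Box A$, the axioms give $\Diamond b=b$, and so $\Box b=\Box\Diamond b=b$. The equivalences follow because $\Box$ and $\Diamond$ are monotone and $\Box a\le a\le\Diamond a$. ∎

For complete $\mathbf C$ and non-empty $W$, the operations (1) make $\mathbf C^W$ an m-$\mathcal L$-lattice. Indeed, they round down and up to the subalgebra of constant functions. An m-$\mathcal L$-lattice is *functional* if it embeds into some $\langle\mathbf C^W,\Box,\Diamond\rangle$. It is *functional over $\mathcal K$* if $\mathbf C$ can be chosen in $\overline{\mathcal K}$.

We describe such embeddings by their coordinates. A *system* for $\langle\mathbf A,\Box,\Diamond\rangle$ in an $\mathcal L$-lattice $\mathbf B$ is a non-empty family of $\mathcal L$-embeddings $g_w\colon\mathbf A\to\mathbf B$, $w\in W$, with a common restriction $\iota$ to $\Box A$. Applying $g_w$ to $\Box a\le a\le\Diamond a$ gives

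$$\iota(\Box a)\le g_w(a)\le\iota(\Diamond a).$$

The system is *exact* if, for every $a\in A$, these two bounds are the meet and the join of $\{g_w(a)\mid w\in W\}$ in $\mathbf B$.

**Lemma 3.2.** *If $(g_w)_{w\in W}$ is an exact system in $\mathbf B$, and $h\colon\mathbf B\to\mathbf C$ is a regular embedding with $\mathbf C$ complete, then $a\mapsto(hg_w(a))_{w\in W}$ embeds $\langle\mathbf A,\Box,\Diamond\rangle$ into $\langle\mathbf C^W,\Box,\Diamond\rangle$.*

*Proof.* Each coordinate is an $\mathcal L$-embedding. Moreover, $hg_u(\Box a)=h(\bigwedge_w g_w(a))=\bigwedge_w hg_w(a)$ for each $u\in W$, and dually for $\Diamond$. ∎

**Lemma 3.3.** *Let $\mathcal V$ be a variety such that every member of $m\mathcal V$ is functional over $\mathcal V$. Then, for any set $T\cup\{\varphi\approx\psi\}$ of one-variable equations,*

$$T\vDash^\forall_{\overline{\mathcal V}}\varphi\approx\psi\iff T^*\vDash_{m\mathcal V}\varphi^*\approx\psi^*.\tag{2}$$

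*Proof.* A structure over $\mathbf C$ with domain $W$ is the same thing as an evaluation in $\langle\mathbf C^W,\Box,\Diamond\rangle$, and $\|\varphi\|$ is the value of $\varphi^*$. For $\mathbf C\in\overline{\mathcal V}$ this algebra lies in $m\mathcal V$, so a counterexample to the left side is a counterexample to the right side. Conversely, composing an evaluation that refutes the right side with a functional representation gives a structure that refutes the left side. ∎

## 4 Functional Representation Theorems

Our first theorem contains [2, Theorem 4.1] as stated there. Gluing two ordered sets and completing the result is Jónsson's method for amalgamating lattices [9]; see [11] for lattices with further operations. We observe that a single gluing already yields an exact system.

We use the MacNeille completion [4, Chapter 7]: every poset order-embeds into a complete lattice in which each element is both a join and a meet of elements of the poset.

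**Theorem 4.1.** *Every m-$\mathcal L$-lattice is functional, with $W=\{0,1\}$.*

*Proof.* By Lemma 3.1, $\Diamond a\le c$ is equivalent to $a\le\Box c$. On $A\times\{0,1\}$, let $(a,i)\sqsubseteq(c,j)$ mean $a\le c$ if $i=j$, and $\Diamond a\le c$ if $i\ne j$. This is a preorder because $\Diamond$ is monotone and $a\le\Diamond a$. Let $C$ be the MacNeille completion of the associated poset, and let $g_i(a)\in C$ be the image of $(a,i)$.

The maps $g_0,g_1$ are order embeddings that agree on $\Box A$. The inequality $g_j(c)\le g_i(a)$ says $c\le a$ or $\Diamond c\le a$, according as $j=i$ or not. Hence

$$g_j(c)\le g_i(a)\land g_i(a')\iff g_j(c)\le g_i(a\land a'),$$

$$g_j(c)\le g_0(a)\land g_1(a)\iff\Diamond c\le a\iff g_j(c)\le g_j(\Box a).$$

Every element of $C$ is a join of elements $g_j(c)$. So $g_i$ preserves $\land$, and $g_0(a)\land g_1(a)=g_0(\Box a)$. Dually, $g_i$ preserves $\lor$, and $g_0(a)\lor g_1(a)=g_0(\Diamond a)$.

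If $g_0(a)=g_1(c)$, then $a\le\Diamond a\le c\le\Diamond c\le a$, so $a=c\in\Box A$. The two copies of $A$ thus overlap exactly in the subalgebra $\Box\mathbf A$. We may therefore transfer the remaining operations of $\mathbf A$ to both copies and extend them arbitrarily to $C$. Now $(g_0,g_1)$ is an exact system in a complete $\mathcal L$-lattice, and Lemma 3.2 applies. ∎

This construction need not preserve the equations of $\mathbf A$, and it is here that amalgamation is needed. A class $\mathcal K$ has the *superamalgamation property* if the following holds for all embeddings $f_i\colon\mathbf A_0\to\mathbf B_i$, $i=1,2$, between members of $\mathcal K$. There are $\mathbf D\in\mathcal K$ and embeddings $k_i\colon\mathbf B_i\to\mathbf D$ with $k_1f_1=k_2f_2$ such that, whenever an element of one image $k_i[B_i]$ lies below an element of the other, some element of $k_1f_1[A_0]$ lies between them.

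The next lemma isolates the way this property is used in [1].

**Lemma 4.2.** *Let $\mathcal K$ be closed under subalgebras and have the superamalgamation property. Let $\langle\mathbf A,\Box,\Diamond\rangle\in m\mathcal K$, and let $\iota\colon\Box\mathbf A\to\mathbf B$ be an embedding with $\mathbf B\in\mathcal K$. Then there are an extension $\mathbf D\in\mathcal K$ of $\mathbf B$ and an embedding $k\colon\mathbf A\to\mathbf D$ extending $\iota$ such that, for $a\in A$ and $c\in B$,*

$$c\le k(a)\implies c\le\iota(\Box a),\qquad k(a)\le c\implies\iota(\Diamond a)\le c.$$

*Proof.* Superamalgamate $\iota$ and the inclusion $\Box\mathbf A\to\mathbf A$, and identify $\mathbf B$ with its image. If $c\le k(a)$, then $c\le\iota(b)=k(b)\le k(a)$ for some $b\in\Box A$. So $b\le a$, whence $b\le\Box a$ and $c\le\iota(\Box a)$. The second implication is dual. ∎

For varieties, one application of this lemma suffices. The idea is the fresh-variable argument which shows that quantifiers are infima and suprema in a Lindenbaum algebra [13].

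**Theorem 4.3.** *Let $\mathcal V$ be a variety of $\mathcal L$-lattices with the superamalgamation property. Then every member of $m\mathcal V$ has an exact system in a member of $\mathcal V$. If $\mathcal V$ also admits regular completions, then every member of $m\mathcal V$ is functional over $\mathcal V$.*

*Proof.* Given $\langle\mathbf A,\Box,\Diamond\rangle\in m\mathcal V$, let $\mathbf B$ be presented in $\mathcal V$ by generators $g_n(a)$, for $n\in\mathbb N$ and $a\in A$, and by relations stating that the maps $g_n$ are homomorphisms with a common restriction $\iota$ to $\Box A$. The assignment $g_n(a)\mapsto a$ respects these relations and so defines a homomorphism $\mathbf B\to\mathbf A$. Thus each $g_n$ is injective, and $(g_n)_{n\in\mathbb N}$ is a system. Apply Lemma 4.2 to $\iota$ to obtain $\mathbf D$ and $k$.

Suppose that $c\in B$ lies below $g_n(a)$ for all $n$. Write $c$ as a term in the generators, and choose an index $n$ that does not occur in it. Since $k$ extends $\iota$, substituting $k$ for $g_n$ and fixing the other generators respects the relations. The resulting homomorphism $\mathbf B\to\mathbf D$ fixes $c$ and sends $g_n(a)$ to $k(a)$. Hence $c\le k(a)$, and so $c\le\iota(\Box a)$.

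Upper bounds are treated dually, so the system is exact. The last claim follows from Lemma 3.2. ∎

Lemma 3.3 now gives the completeness theorem [2, Corollary 4.2].

**Corollary 4.4.** *The equivalence (2) holds for every variety $\mathcal V$ of $\mathcal L$-lattices that has the superamalgamation property and admits regular completions.*

In a class that is not a variety, presentations may not exist. To keep the values inside such a class, we return to the chain of Bezhanishvili and Harding.

**Proposition 4.5.** *Let $\mathcal K$ have the superamalgamation property and be closed under subalgebras and direct limits. Then every member of $m\mathcal K$ has an exact system in a member of $\mathcal K$. If $\mathcal K$ also admits regular completions, then every member of $m\mathcal K$ is functional over $\mathcal K$.*

*Proof.* Put $\mathbf B_0=\Box\mathbf A$. Lemma 4.2, applied to the inclusion $\Box\mathbf A\to\mathbf B_n$, gives an extension $\mathbf B_{n+1}\in\mathcal K$ and an embedding $g_n\colon\mathbf A\to\mathbf B_{n+1}$ fixing $\Box A$ pointwise. The $g_n$ form a system in $\bigcup_n\mathbf B_n\in\mathcal K$. A lower bound $c$ of all the $g_n(a)$ lies in some $B_m$, and then $c\le g_m(a)$ gives $c\le\Box a$. Upper bounds are dual, and Lemma 3.2 gives the last claim. ∎

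The first claims of Theorem 4.3 and Proposition 4.5 also recover the completion-free representations of [3].

## 5 One-Variable Substructural Logics

An *$\mathrm{FL_e}$-algebra* is a lattice with a commutative monoid structure $(\cdot,\mathrm e)$, a constant $\mathrm f$, and an operation $\to$ such that $ab\le c\iff a\le b\to c$. These algebras form the variety $\mathcal{FL}_e$. Adding $\mathrm f\le x\le\mathrm e$ defines $\mathcal{FL}_{ew}$, and adding $x\le xx$ defines $\mathcal{FL}_{ec}$. Adding both gives Heyting algebras, up to term equivalence.

In [2, Theorem 5.2], the first three varieties are handled by citing superamalgamation and closure under MacNeille completions. A second proof of completeness there uses cut elimination and an interpolation theorem for derivations. We need only the standard phase-space construction, which originates with Girard [7] and has also been used, in the form of residuated frames, to build amalgams. We use it in the following form [5, 6].

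> Let $M$ be a commutative monoid, and put $X\to Y=\{m\mid mX\subseteq Y\}$ for $X,Y\subseteq M$. Let $C$ be a family of subsets of $M$, closed under arbitrary intersections, such that $X\to Y\in C$ whenever $Y\in C$. Write $\gamma X$ for the least member of $C$ containing $X$. Then $C$, ordered by inclusion, is a complete $\mathrm{FL_e}$-algebra with product $\gamma(XY)$, unit $\gamma\{1\}$, residuum $\to$, and any choice of $\mathrm f$. Moreover, $\gamma(\gamma X\,\gamma Y)=\gamma(XY)$ for all $X,Y$, and $\gamma X\to Y=X\to Y$ for $Y\in C$.

**Theorem 5.1.** *Let $\mathcal V$ be $\mathcal{FL}_e$, $\mathcal{FL}_{ew}$, $\mathcal{FL}_{ec}$, or $\mathcal{FL}_{ew}\cap\mathcal{FL}_{ec}$. Then every member of $m\mathcal V$ is functional over $\mathcal V$, and (2) holds.*

*Proof.* Let $\langle\mathbf A,\Box,\Diamond\rangle\in m\mathcal V$. For $a,c\in A$ and $b\in\Box A$, applying Lemma 3.1 to $ac\le\Diamond a\,\Diamond c$ and to $a\le b\to\Diamond(ba)$ gives

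$$\Diamond(ac)\le\Diamond a\,\Diamond c,\qquad b\,\Diamond a\le\Diamond(ba).\tag{3}$$

Let $M$ consist of the sequences in $A^{\mathbb N}$ with all but finitely many entries equal to $\mathrm e$, multiplied pointwise. Let $a[i]$ have $a$ in position $i$ and $\mathrm e$ elsewhere. Since $\Diamond\mathrm e=\mathrm e$, we can define monotone maps $\pi_i\colon M\to A$ by

$$\pi_i(m)=m_i\prod_{l\ne i}\Diamond m_l.$$

For $j\in\mathbb N$, $n\in M$ and $d\in A$, call $Z(j,n,d)=\{m\mid\pi_j(mn)\le d\}$ a *basic set*. Let $C$ consist of all intersections of basic sets. As $X\to Z(j,n,d)=\bigcap_{x\in X}Z(j,xn,d)$, the phase-space construction applies. Put

$$g_i(a)=\{m\mid\pi_i(m)\le a\}\in C.$$

*Step 1: $g_i(a)=\gamma\{a[i]\}$.* Clearly $a[i]\in g_i(a)$. It remains to show that every $m\in g_i(a)$ satisfies $\pi_j(mn)\le\pi_j(a[i]n)$ for all $j$ and $n$.

Let $\delta_j$ be the identity and $\delta_l=\Diamond$ for $l\ne j$, so that $\pi_j(mn)=\prod_l\delta_l(m_ln_l)$. Put $b=\prod_{l\ne i}\Diamond m_l\in\Box A$, so that $bm_i\le a$. By (3) and $m_j\le\Diamond m_j$, we have $\delta_l(m_ln_l)\le\Diamond m_l\,\delta_l(n_l)$ for all $l$. Using this for $l\ne i$, and then (3) again,

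$$\pi_j(mn)\le b\,\delta_i(m_in_i)\prod_{l\ne i}\delta_l(n_l)\le\delta_i(bm_in_i)\prod_{l\ne i}\delta_l(n_l)\le\pi_j(a[i]n).$$

*Step 2: the $g_i$ form a system.* The map $g_i$ is injective because $a[i]\in g_i(c)$ exactly when $a\le c$. It preserves $\land$ by definition, and $\cdot$ and $\mathrm e$ by Step 1. Step 1 also gives

$$g_i(a)\to g_i(c)=\{m\mid a\,\pi_i(m)\le c\}=g_i(a\to c).$$

Since $\Diamond$ and multiplication distribute over $\lor$, a basic set contains $(a\lor c)[i]$ exactly when it contains both $a[i]$ and $c[i]$. So $g_i$ preserves $\lor$.

For $b\in\Box A$, we have $\pi_j(b[i])=b$, so $g_i(b)\subseteq g_j(b)$ for all $i,j$. Thus the $g_i$ agree on $\Box A$. We interpret $\mathrm f$ in $\mathbf C$ by their common value at $\mathrm f$.

*Step 3: the system is exact.* Suppose that $m\in g_i(a)$ for all $i$, and choose $i$ with $m_i=\mathrm e$. Then $\pi_i(m)$ belongs to $\Box A$ and lies below $a$, so $m\in g_i(\Box a)$.

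Next suppose that $Z(j,n,d)$ includes $g_i(a)$ for all $i$, and choose $i\ne j$ with $n_i=\mathrm e$. Then $\pi_j((\Diamond a)[i]n)=\pi_j(a[i]n)\le d$, so $Z(j,n,d)$ includes $g_i(\Diamond a)$. This suffices because every member of $C$ is an intersection of basic sets.

*Step 4: $\mathbf C\in\mathcal V$.* If $\mathbf A$ satisfies $\mathrm f\le x\le\mathrm e$, then $g_0(\mathrm e)=M$. Also $\pi_j(\mathrm f[j]n)\le\mathrm f\le d$, so $g_0(\mathrm f)=g_j(\mathrm f)$ is included in every $Z(j,n,d)$. If $\mathbf A$ satisfies $x\le xx$, then $m\in\gamma\{mm\}$ by monotonicity of the $\pi_j$, so $X\subseteq\gamma(XX)$ for all $X\in C$.

Lemmas 3.2 and 3.3 complete the proof. ∎

## 6 Concluding Remarks

We end by explaining why a limit remains in Proposition 4.5. Let $\mathcal K$ be the class of finite Gödel algebras, that is, finite Heyting algebras satisfying $(x\to y)\lor(y\to x)\approx1$. It is closed under subalgebras, and all its members are complete. The variety of Gödel algebras is locally finite and has the superamalgamation property [12]. Restricting a superamalgam to the subalgebra generated by the two images shows that $\mathcal K$ has this property too.

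Let $\mathbf A$ be the product of the Heyting chains $\{0,\frac12,1\}$ and $\{0,1\}$. Let $\Box$ and $\Diamond$ round down and up to the subalgebra $\{(0,0),(\frac12,1),(1,1)\}$. This gives a member of $m\mathcal K$. For $a=(1,0)$ and $b=(\frac12,1)$,

$$\Box(\Box b\lor a)=(1,1)\ne(\tfrac12,1)=\Box b\lor\Box a.$$

However, $\Box(\Box x\lor y)\approx\Box x\lor\Box y$ holds in $\langle\mathbf C^W,\Box,\Diamond\rangle$ whenever $\mathbf C$ is finite and distributive. So $\langle\mathbf A,\Box,\Diamond\rangle$ is not functional over $\mathcal K$.

Hence no construction consisting of finitely many subalgebras, superamalgams and regular completions can prove Proposition 4.5. Theorem 4.1 avoids this obstruction by allowing values outside the class, and Theorem 4.3 by using the presentations that exist in every variety.
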